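\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{New $m$-ovoids of $Q(4,q)$ for square $q$,\\ and a linear bound on $m$ for prime $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd square prime power $q$ we construct $m$-ovoids of $Q(4,q)$ with $m=\frac{q-\sqrt q}{2}$ and $m=\frac{q-\sqrt q}{2}+1$. For odd primes $p$ we prove that every $m$-ovoid of $Q(4,p)$ with $m\ge2$ has $m>cp$, where $c>0$ is an absolute constant. The known $\frac{p-1}{2}$-ovoids show that this bound has the right order. We also show that $Q(4,p)$ has no $2$-ovoid for $p\ge 11$.
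\end{abstract}

\section{Introduction}
The generalized quadrangle $Q(4,q)$ consists of the points and lines on a parabolic quadric of $\PG(4,q)$. Following Thas \cite{Thas}, a set of its points is an \textit{$m$-ovoid} if it has exactly $m$ points on every line. The complement of an $m$-ovoid is a $(q+1-m)$-ovoid, and the elliptic hyperplane sections are $1$-ovoids. The basic problem is to find the \textit{spectrum}, the set of $m$ for which an $m$-ovoid exists.

For even $q$ every $m$ occurs \cite{CCEM}. For odd $q$, the hemisystems of Cossidente and Penttila \cite{CP} give $m=\frac{q+1}2$. Bamberg, Law and Penttila \cite{BLP} found further examples for small $q$ by computer. The value $m=\frac{q-1}{2}$ was obtained by Feng, Momihara and Xiang \cite{FMX} for $q\equiv3\pmod4$, and by Feng and Tao \cite{FT} for $q\equiv1\pmod 4$, $q>5$. To our knowledge, no infinite family with $1<m<\frac{q-1}2$ was known for odd $q$, and no value of $m$ had been excluded for infinitely many $q$. The lower bounds in \cite{BDS,DMS,GMP} concern other polar spaces.

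In this paper we obtain results of both kinds. For odd square $q$, Theorem \ref{main1} and complementation give the four values
\[
\tfrac{q-\sqrt q}{2},\qquad \tfrac{q-\sqrt q}{2}+1,\qquad \tfrac{q+\sqrt q}{2},\qquad \tfrac{q+\sqrt q}{2}+1,
\]
all new for $q\ge25$. For prime $q=p$, Theorem \ref{main2} excludes all $m$ with $2\le m\le cp$, so the parameter in \cite{FMX,FT} is optimal up to a constant factor. Theorem \ref{two} excludes $m=2$ for all primes $p\ge11$. Table \ref{tab} lists some small cases.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$q$ & Known $m$ & New $m$ & Excluded $m$\\ \hline
11 & 1,5,6 & - & 2\\
13 & 1,6,7 & - & 2\\
25 & 1,12,13 & 10,11 & -\\
49 & 1,24,25 & 21,22 & -\\
81 & 1,40,41 & 36,37 & -\\ \hline
\end{tabular}
\caption{$m$-ovoids of $Q(4,q)$ with $1\le m\le\frac{q+1}2$}\label{tab}
\end{table}

Our construction borrows from \cite{FMX,FT} the device of halving a cone by a quadratic character. Two cones are halved there, and $\sqrt q+1$ here. The nonexistence proof starts from Ball's congruence \cite{Ball} and from the counting with which Ball, Govaerts and Storme \cite{BGS} classified the $1$-ovoids of $Q(4,p)$. Weighted ovoids are used as in \cite{BDS,GMP}. We then combine a Cayley--Bacharach argument with the method of St\"ohr and Voloch \cite{SV}. Recent work on the cylinder conjecture \cite{DLZ} also draws on these two tools.

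\section{The model and the prescribed group}
In this section and the next, $q=r^2$ with $r$ odd.

\subsection{A model for $Q(4,q)$}
Identify $\F_q^2$ with the binary linear forms, and put $[a,b]=a_0b_1-a_1b_0$. Let $U$ be the space of binary quadratic forms over $\F_q$, with discriminant $\Delta$, so that $\Delta(ab)=[a,b]^2$. We define $Q(4,q)$ on $U\times\F_{q^2}$ by
\[Q(x,\alpha)=\Delta(x)-\alpha^{q+1}.\]
In the plane $\Pi=\PG(U)$, the points $a^2$ form the conic $C:\Delta=0$. The tangent at $a^2$ is $t_a=\{ab\mid b\ne0\}$. We say that the point $(x,\alpha)$ of $Q(4,q)$ lies \textit{over} the point $x$ of $\Pi$. The points over $t_a\setminus\{a^2\}$ are the points $(ab,[a,b]\omega)$ with $\omega^{q+1}=1$. Put $\theta(\omega)=\omega^{(q+1)/2}\in\{\pm1\}$, and let $\eta$ be the quadratic character of $\F_q$.

\begin{lemma}\label{lines}
Each line $\ell$ of $Q(4,q)$ projects bijectively onto a line $L$ of $\Pi$ that is tangent or external to $C$.
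\begin{enumerate}
\item If $L=t_c$, then $\ell=\{(cb,[c,b]\omega)\mid b\ne0\}$ for a fixed $\omega$.
\item If $L$ is external, there is a linear map $\iota$ of $\F_q^2$ with $L\cap t_a=a\cdot\iota(a)$. If $(a\cdot \iota(a),[a,\iota(a)]\omega_a)$ is the point of $\ell$ over it, then $\theta(\omega_a)\eta([a,\iota(a)])$ does not depend on $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm form is anisotropic, so $\ell=\{(x,Ax)\mid x\in L\}$ for a line $L$ and a linear map $A$ with $(Ax)^{q+1}=\Delta(x)$. If $A$ is injective, $L$ is external. Otherwise $\Delta|_L$ has rank one, and we get (1).

Let $L$ be external, given by a linear functional $\beta$, and define $\iota$ by $[\iota(a),b]=\beta(ab)$. Then $a\cdot\iota(a)\in L$. The form $[a,\iota(a)]=-\beta(a^2)$ is anisotropic, so it equals $\lambda(a)^{q+1}$ for an $\F_q$-linear isomorphism $\lambda:\F_q^2\to\F_{q^2}$. The quadratic form $A(a\cdot\iota(a))$ has norm $\lambda^2\lambda^{2q}$. By unique factorization it is a constant multiple of $\lambda^2$, $\lambda^{2q}$ or $\lambda^{q+1}$. The last is impossible, because $A$ is injective and the points $a\cdot\iota(a)$ span $L$. Hence $\omega_a=\omega_0\lambda(a)^{\pm(q-1)}$ with $\omega_0$ constant, and $\theta(\omega_a)=\theta(\omega_0)\eta(\lambda(a)^{q+1})$.
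\end{proof}

\subsection{The subplane and the group}
Write $\bar z=z^r$, applied coordinatewise to vectors. Let $\eta_0$ be the quadratic character of $\F_r$, so $\eta(z)=\eta_0(z\bar z)$. Fix $\xi\in\F_q^*$ with $\bar\xi=-\xi$, and put
\[\varphi(b)=\eta_0(\xi[b,\bar b]).\]
Then $\varphi(zb)=\eta(z)\varphi(b)$, and $\varphi(b)=0$ exactly when $b$ is a multiple of a vector in $\F_r^2$.

The forms over $\F_r$ give a Baer subplane $\Pi_0$ with conic $C_0=C\cap\Pi_0$. Each point outside $\Pi_0$ lies on exactly one extended line of $\Pi_0$. For $0\ne a\in\F_r^2$, we give a point over $t_a\setminus\Pi_0$ the \textit{sign}
\[s(ab,[a,b]\omega)=\theta(\omega)\,\eta([a,b])\,\varphi(b)\in\{\pm1\}.\]
This is unchanged when $a$ is scaled by $\F_r^*$ or $b$ by $\F_q^*$, so it is well defined. It is preserved by $\mathrm{SL}(2,r)$ acting on $U$, and by the maps $\alpha\mapsto\omega\alpha$ with $\theta(\omega)=1$. These induce the group $\mathrm{PSL}(2,r)\times C_{(q+1)/2}$, which will stabilize our $\frac{q-r}{2}$-ovoid.

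\section{The construction of $\frac{q-\sqrt q}{2}$-ovoids in $Q(4,q)$}
We define $\cM=\cM_1\cup\cM_2$ as follows.
\begin{enumerate}
\item $\cM_1$ consists of all points over $L_0\setminus\Pi_0$, where $L_0$ runs through the extended lines of $\Pi_0$ that are external to $C_0$ in $\Pi_0$.
\item $\cM_2$ consists of the points of sign $+1$ over $t_a\setminus\Pi_0$, for $0\ne a\in\F_r^2$.
\end{enumerate}
We use the following standard fact. If $J$ is a nondegenerate binary quadratic form over $\F_r$, then
\begin{equation}\label{sum}
\sum_{a\in\PG(1,r)}\eta_0(J(a))=0.
\end{equation}

\begin{thm}\label{main1}
Let $q=r^2$ be odd. Then $\cM$ is a $\frac{q-r}{2}$-ovoid of $Q(4,q)$. If $E$ is the set of points over an extended secant of $C_0$, then $\cM\cup E$ is a $(\frac{q-r}{2}+1)$-ovoid.
\end{thm}
\begin{proof}
Let $\ell$ be a line of $Q(4,q)$, lying over $L$.

\medskip
\textbf{Case 1.} $L=t_c$ with $c\in\F_r^2$.

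Choose $b_0\in\F_r^2$ with $[c,b_0]=1$. The points of $\ell$ not over $\Pi_0$ correspond to $b=b_0+tc$ with $t\in\F_q\setminus\F_r$. They have sign $\theta(\omega)\eta_0(\xi(t-\bar t))$, with $\omega$ fixed. The map $t\mapsto\xi(t-\bar t)$ is $\F_r$-linear onto $\F_r$ with kernel $\F_r$. Hence $\frac{q-r}2$ of the signs are $+1$.

\medskip
In the other cases $L$ is not a line of $\Pi_0$, since every extended line of $\Pi_0$ meets $C$. So $L$ has exactly one point $y$ in $\Pi_0$, and $y\notin C$. The other points of $L$ correspond bijectively to the lines of $\Pi_0$ not through $y$. Let $y$ lie on $2e$ tangents of $C_0$, where $e\in\{0,1\}$. Then it lies on $\frac{r+1}2-e$ external lines, so
\[|\ell\cap\cM_1|=\tfrac{r(r-1)}2-\tfrac{r+1}2+e.\]
Exactly $r+1-2e$ points of $\ell$ carry a sign. It suffices to show that these signs add up to $0$.

\medskip
\textbf{Case 2.} $L=t_c$ with $\varphi(c)\ne0$.

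The point of $\ell$ over $t_a$ is $(ac,[a,c](-\omega))$. Its sign is $\theta(-\omega)\varphi(c)\eta_0([a,c][a,\bar c])$. The form $[a,c][a,\bar c]$ is anisotropic over $\F_r$, so (\ref{sum}) applies.

\medskip
\textbf{Case 3.} $L$ is external to $C$.

By Lemma \ref{lines}, the sum of the signs is $\pm\sum_a\eta_0(J(a))$, where $J(a)=\xi[\iota(a),\overline{\iota(a)}]$ is a quadratic form on $\F_r^2$. We have $J(a)=0$ exactly when $y\in t_a$. So $J$ has $0$ or $2$ zeros on $\PG(1,r)$. It is therefore nondegenerate, and (\ref{sum}) applies.

\medskip
Thus $|\ell\cap\cM|=\frac{q-r}2$ in every case. Finally, $L$ meets a secant of $C$ in exactly one point, so $E$ is a $1$-ovoid. By construction it is disjoint from $\cM$.
\end{proof}

\section{Hyperplane sections for prime $q$}
From now on $q=p$ is an odd prime, $Q$ is any form defining $Q(4,p)$, and $B$ is its polar form. The other notation of the last two sections is released.

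A \textit{weighted $n$-ovoid} is an integer-valued function $g$ on $Q(4,p)$ with sum $n$ on every line. Write $g(T)$ for its sum over the points of the quadric in $T$. The total weight is $n(p^2+1)$. For a hyperplane $H$ put
\[a(H)=\frac{g(H)-n(p+1)}p,\qquad W(H)=a(H)(a(H)+1).\]
Counting along lines gives $a(H)=0$ for hyperbolic $H$, and $a(x^\perp)=-g(x)$ for a point $x$ of the quadric. Summing over the hyperplanes through a plane $\pi$ gives
\begin{equation}\label{pencil}
\sum_{H\supset\pi}a(H)=g(\pi)-2n.
\end{equation}
The next lemma is essentially Ball's \cite{Ball}. We include a proof for weighted ovoids.

\begin{lemma}\label{ball}
Every $a(H)$ is an integer, so $W(H)\ge0$. Moreover $\sum_xg(x)F(x)=0$ for every form $F$ of degree $p-1$ in characteristic $p$.
\end{lemma}
\begin{proof}
The form $\Psi(y)=\sum_xg(x)B(x,y)^{p-1}$ takes the value $n-g(y^\perp)$ modulo $p$. It vanishes when $y^\perp$ is tangent or hyperbolic. Given any other $y$, choose a singular $x$ with $B(x,y)\neq0$, and $z\in x^\perp$ with $z^\perp$ hyperbolic. The plane $\langle x,y,z\rangle$ meets the quadric in a conic, and all its external points have the type of $z$. So $\Psi$ vanishes on $p+1$ lines of this plane, and hence on the plane. Thus $\Psi$ vanishes on $\PG(4,p)$ and is the zero polynomial. The multinomial coefficients of degree $p-1$ are nonzero, which gives the last claim.
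\end{proof}

The letters $E,E'$ denote elliptic hyperplane sections. Two distinct ones share $1$ or $p+1$ points, and we write $E\sim E'$ in the first case. Put
\[w=g(g-1),\quad \sigma=\sum_xw(x),\quad \sigma_x=w(x^\perp)-w(x),\quad \alpha=(p+1)n(n-1),\quad\beta=p(p+3-4n).\]

\begin{lemma}
For a point $x$ of the quadric, and for $E$ with $a=a(E)$,
\begin{align}
\sum_{E'\ni x}W(E')&=\alpha+\beta g(x)+2(p-1)w(x)+\sigma-2\sigma_x,\label{i}\\
\sum_{E'}W(E')&=n(p-1)\big(n(p-1)+1\big)+(p-1)\sigma,\label{ii}\\
\sum_{E'\sim E}W(E')&=2\alpha-\beta a+(p-1)a(a+1)+2\sigma-4w(E),\label{iii}\\
\sum_{E'\sim E}a(E')&=-2np(p-1)-(p-1)^2a.\label{iv}
\end{align}
\end{lemma}
\begin{proof}
Put $\gamma=g(x)$ and $N=n(p^2+1)-\gamma$. Let $\mu$ be the sum of $g(\lambda\setminus x)^2$ over the lines $\lambda$ of $\PG(4,p)$ through $x$. Separating the lines on the quadric from the secants,
\[\mu=(p+1)(n-\gamma)^2+np(p-1)+p\gamma+\sigma-\sigma_x-w(x).\]
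Over all hyperplanes $H\ni x$ we have $\sum g(H\setminus x)=(p^2+p+1)N$ and $\sum g(H\setminus x)^2=(p+1)N^2+p^2\mu$. These give
\[\sum a(H)=p^2\gamma-n(p^2+1),\qquad \sum a(H)^2=\mu+(p-1)(\gamma^2-2n\gamma).\]
Adding them and removing the contribution $\sigma_x+w(x)$ of the tangent hyperplanes gives (\ref{i}). Summing (\ref{i}) over all $x$ gives (\ref{ii}).

Next sum (\ref{i}) over $x\in E$, using $\sum_{x\in E}\sigma_x=(p+1)(\sigma-w(E))$. The left side becomes
\[(p+1)\sum_{E'}W(E')-p\sum_{E'\sim E}W(E')+(p^2-p)W(E),\]
and (\ref{iii}) follows. Finally, the tangent plane of $E$ at $x$ lies in $x^\perp$, in the hyperplane of $E$, and in those of the $p-1$ sections $E'\sim E$ through $x$. By (\ref{pencil}), the values $a(E')$ of the latter add up to $2g(x)-2n-a$. Summing over $x\in E$ gives (\ref{iv}).
\end{proof}

\begin{thm}\label{two}
For a prime $p\ge11$, the quadrangle $Q(4,p)$ has no $2$-ovoid.
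\end{thm}
\begin{proof}
Let $g$ be the characteristic function of a $2$-ovoid $\cM$, so $\sigma=0$. By Lemma \ref{ball}, every $E$ has a point outside $\cM$. So $a=a(E)$ satisfies $a(a+1)\le2(p+1)$ by (\ref{i}). Now (\ref{iii}) gives
\[p(p-5)a\le4(p+1)+(p-1)a(a+1)\le2(p+1)^2.\]
Hence $a\le4$, and the first inequality fails for $a=2,3,4$. Thus $|\cM\cap E|\le3p+2$ for all $E$. Summing (\ref{i}) over $\cM$ and using (\ref{ii}), we get
\[2(p^2+1)(p-1)(p-2)=\sum_EW(E)\,|\cM\cap E|\le2(p-1)(2p-1)(3p+2).\]
This is false for $p\ge11$.
\end{proof}

\begin{lemma}\label{peel}
Let $\cM$ be an $m$-ovoid with $2\le m\le p/100$. Let $E_1,\dots,E_k$ be all the elliptic sections containing at least $p^2/3$ points of $\cM$. Then $n=m-k\ge1$. The set $Y=\cM\setminus\bigcup E_i$ and the weighted $n$-ovoid $g=1_\cM-\sum1_{E_i}$ satisfy
\[np^2\le|Y|\le2np^2,\qquad \sum_EW(E)\le49mnp^2 .\]
\end{lemma}
\begin{proof}
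For the function $1_\cM$, the value $a=a(E_i)$ is at least $p/4$. By (\ref{iii}) we have $a(p-4m-a)\le2m^2$, so $a\ge p-5m$.

Put $k'=\min(k,m)$, $e=\sum_{i\le k'}1_{E_i}$, $g=1_\cM-e$ and $n=m-k'$. For the function $1_{E_j}$, the value $a(E_i)$ is $p-1$ if $i=j$, and is $0$ or $-1$ otherwise. So for $g$ and $i\le k'$, the number $b=-a(E_i)$ is at most $5m$. Since $a(E')(a(E')-1)\geq0$, subtracting twice (\ref{iv}) from (\ref{iii}) gives
\[b\,\big(2(p-1)^2-\beta-(p-1)(b-1)\big)\le2\alpha+2\sigma+4np^2.\]
The bracket is at least $p^2/2$, and $\alpha\le np^2$. Hence $b\le12n+4\sigma/p^2$.

Pointwise, $w=e(e+1-2\cdot1_\cM)\le-2eg$. Also $-g(E_i)\le pb$. Therefore
\[\sigma\le-2\sum_{i\le k'}g(E_i)\le2k'p\,(12n+4\sigma/p^2),\qquad\text{so}\qquad\sigma\le48mnp.\]
If $n=0$, then $\sigma=0$. So $g$ is $\{0,1\}$-valued with sum $0$, and $1_\cM=e$. This is impossible because $E_1$ meets $E_2$. Thus $k'=k<m$.

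We have $g=1$ on $Y$ and $g\le0$ elsewhere, and the negative values add up to at least $-\sigma/2$. This bounds $|Y|$. The last inequality follows from (\ref{ii}).
\end{proof}

\section{Curves and surfaces on the quadric}
Let $K=\overline{\F}_p$. Let $X$ be the quadric over $K$, with coordinate ring $A=\bigoplus A_j$. This is a unique factorization domain with $\dim A_j=\sum_{i=0}^j(i+1)^2$. Zero sets $V(\cdot)$ are taken in $X$, and \textit{rational} means defined over $\F_p$. All constants implied by $O(\cdot)$ are absolute.

A variety of dimension $e$ and degree $\delta$ has $O(\delta p^e)$ rational points. An integral rational surface of bounded degree, in this sense of the word rational, has $p^2+O(p^{3/2})$ of them \cite{LW}. For a form $G$, define $\nabla G$ by $B(\nabla G,v)=\partial_vG$, and put $R_G=Q(\nabla G)$.

Let $h_Y(j)$ be the rank of evaluation of $A_j$ on a finite scheme $Y$. A set $Y$ of rational points is \textit{$\mathrm{CB}(t)$} if there are nonzero $c_x\in K$ with $\sum_{x\in Y}c_xF(x)=0$ for all $F\in A_t$. In that case $Y\setminus V(G)$ is $\mathrm{CB}(t-\deg G)$. Also, the evaluations of $A_j$ and $A_{t-j}$ are orthogonal under a nondegenerate form, so
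\begin{equation}\label{orth}
h_Y(j)+h_Y(t-j)\le|Y|.
\end{equation}

\subsection{Curves}
Let $F_1,F_2\in A$ be coprime, of positive degrees $d_1,d_2<p$, and let $\Gamma=V(F_1,F_2)$. A \textit{subcurve} is a nonempty closed subscheme of $\Gamma$ of pure dimension one without embedded points. In the next lemma, (1) is a standard use of duality (compare \cite{CFHR}), and (3) follows Castelnuovo's method.

\begin{lemma}\label{cb}
\begin{enumerate}
\item If a nonempty set $Y\subset\Gamma$ is $\mathrm{CB}(t)$, then some subcurve $\Gamma'$, of degree $\delta$, has $|Y\cap\Gamma'|\ge t\delta+2\chi(\cO_{\Gamma'})$.
\item Every subcurve $\Gamma'$ of degree $\delta$ has $-\chi(\cO_{\Gamma'})\le(d_1+d_2)\delta$.
\item If $F_1$ is irreducible, then $-2\chi(\cO_{\Gamma'})\le(2d_1+d_2)\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\Gamma$ is a complete intersection, all sections of $\cO_\Gamma(t)$ come from forms. So $H^1(\cI_{Y/\Gamma}(t))\ne0$, and Serre duality gives a nonzero map $\cI_{Y/\Gamma}(t)\to\omega_\Gamma$. Let $\mathcal J$ be its image, and let $\Gamma'$ be the subcurve defined by the annihilator of $\mathcal J$. Then $\mathcal J\subset\omega_{\Gamma'}$. Both $\mathcal J$ and $\cI_{Y\cap\Gamma'/\Gamma'}(t)$ are pure quotients of $\cI_{Y/\Gamma}(t)$, and they agree outside $Y$, so they coincide. Comparing Hilbert polynomials shows that $\omega_{\Gamma'}/\mathcal J$ has finite length. Hence
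\[\chi(\cO_{\Gamma'})+t\delta-|Y\cap\Gamma'|=\chi(\mathcal J)\le\chi(\omega_{\Gamma'})=-\chi(\cO_{\Gamma'}).\]

(2) Since $\omega_\Gamma=\cO_\Gamma(d_1+d_2-3)$, we have $H^1(\cO_\Gamma(d_1+d_2))=0$. The same holds for the quotient $\cO_{\Gamma'}(d_1+d_2)$, so its Euler characteristic is nonnegative.

(3) A general hyperplane cuts $V(F_1)$ in an integral curve $C$ of degree $2d_1$, with $\omega_C=\cO_C(d_1-2)$. It cuts $\Gamma'$ in a scheme $Z\subset C$ of length $\delta$. The restriction sequences give $h^1(\cO_{\Gamma'})\le\sum_{s\ge1}(\delta-h_Z(s))$. Moreover $\delta-h_Z(s)\le h^1(\cI_{Z/C}(s))$. By duality, the latter is $h^0$ of a torsion-free sheaf of rank one and degree $\delta-2d_1(s-d_1+2)$. So it is at most $\max(0,\delta-2d_1(s-d_1))$. Using the trivial bound $\delta$ for $s\le d_1$, we obtain $h^1(\cO_{\Gamma'})\le d_1\delta+\delta^2/(4d_1)$. Now use $\delta\le2d_1d_2$.
\end{proof}

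\begin{lemma}\label{flow}
Let $D$ be a $K$-derivation of a field $K'\supset K$. Let $x,v\in K'^{\,5}$ satisfy $Dx=\lambda x+\mu v$ with $\mu\ne0$, and $Dv\in\langle x,v\rangle$. If a form $F$ over $K$ of degree less than $p$ vanishes at $x$, then it vanishes on $\langle x,v\rangle$.
\end{lemma}
\begin{proof}
Write $F(x+Tv)=\sum f_iT^i$. Then $Df_i-(i+1)\mu f_{i+1}$ is a linear combination of $f_i$ and $f_{i-1}$. Since $f_0=0$, all $f_i$ vanish by induction.
\end{proof}

The next proof follows ideas of \cite{SV,HV}.

\begin{lemma}\label{points}
Let $\Gamma_1$ be an integral component of $\Gamma$, of degree $\delta\geq2$, with $N$ rational points. Then $2N\le(p+2+2d_1+2d_2)\delta$. If $R_{F_1}$ does not vanish identically on $\Gamma_1$, then $2N\le(p+d_1)\delta$.
\end{lemma}
\begin{proof}
Let $x$ be the generic point of $\Gamma_1$, with one coordinate equal to $1$. Let $x'$ be its derivative with respect to a separating variable, and $x^p$ its coordinatewise $p$-th power. Then $(x^p)'=0$, and neither $x'$ nor $x^p$ is a multiple of $x$. If $x'\in\langle x,x^p\rangle$, then Lemma \ref{flow} puts the line $\langle x,x^p\rangle$ inside the curve $\Gamma$, which forces $\Gamma_1$ to be a line. Hence $x\wedge x'\wedge x^p\ne0$.

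A nonzero coordinate of $x\wedge dx\wedge x^p$ is a section of a line bundle of degree $2g_1-2+(p+2)\delta$ on the normalization, where $g_1$ is the genus. It vanishes to order at least two over each rational point, as one sees by moving that point to $(1,0,0,0,0)$. Also $g_1-1\le-\chi(\cO_{\Gamma_1})$. So Lemma \ref{cb}(2) gives the first bound.

Put $v=\nabla F_1$. The forms $B(x,x^p)$ and $B(v,x^p)$ have degree at most $p+d_1$. By Euler's identity, both vanish to order at least two at each rational point of $V(F_1)$. The second bound follows unless both vanish on $\Gamma_1$. Suppose they do. Differentiating the first gives $B(x',x^p)=0$. Since $Q(v)\ne0$, the space $\{x,v\}^\perp/\langle x\rangle$ is nondegenerate of dimension two. In it, $x^p$ is a nonzero singular vector and $x'$ is orthogonal to $x^p$. So $x'\in\langle x,x^p\rangle$, which we have excluded.
\end{proof}

\subsection{Surfaces}
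We use two results of \cite[Corollary 1.8, Theorem 2.13]{SV}. Consider a nondegenerate morphism over $\F_p$, of degree $e<p$, from a smooth curve of genus $g_1$ to $\mathbb P^{N}$. Its order sequence is $0,1,\dots,N$, so its Wronskian is nonzero. The curve has at most $(N+1)g_1+(p+N)e/N$ rational points.

\begin{lemma}\label{high}
Let $S=V(G)$ be integral, where $G$ is defined over $\F_p$ and has degree $d$ with $3\le d<p/6$. Then $|S(\F_p)|\le\frac25dp^2+O(d^2p+p^{3/2})$.
\end{lemma}
\begin{proof}
For $d=3$ use \cite{LW}. Let $d\geq4$, and work in an affine chart, which omits $O(dp)$ points. For a hyperplane $H$ through $x\in S$ with linear part $h$, let $D_h\phi$ be the Jacobian determinant of $Q,G,h,\phi$. This derivation is tangent to $S\cap H$. Consider the matrix with entries $(D_h^i\phi)(x)$, where $0\le i\le15$ and $\phi$ runs through the monomials of degree at most $3$. Its entries have degree $O(d)$ in $x$ and $O(1)$ in $h$. Call $(x,H)$ \textit{good} if the matrix has rank $16$, the dimension of the space of cubics on $X\cap H$.

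If $(x,H)$ is good and rational, then $x$ is a smooth point of $S\cap H$. The component through $x$ is rational, and the cubics map it nondegenerately to $\mathbb P^{15}$. If its degree is $\delta$, it has at most $\delta(p/5+O(d))$ smooth rational points. So each rational $H$ belongs to at most $\frac25dp+O(d^2)$ good rational pairs.

For general $H$, the curve $S\cap H$ is integral of degree $2d>6$, so it lies on no cubic section of $X\cap H$. As $6d<p$, its Wronskian is nonzero, and a general pair is good. Choose a $16\times16$ minor that does not vanish identically. As a polynomial in $h$, it has a coefficient of degree $O(d)$ that is nonzero on $S$. That coefficient vanishes at $O(d^2p)$ rational points of $S$. Every other rational point lies in $p^3-O(p^2)$ good rational pairs. There are $p^4+O(p^3)$ hyperplanes, and double counting finishes the proof.
\end{proof}

The ideal $I$ in the next proof is the one familiar from Fedder's criterion \cite{Fedder}.

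\begin{lemma}\label{fedder}
There is an absolute constant $\kappa>0$ with the following property. Let $S=V(G)$ be integral, with $G$ a quadratic form over $\F_p$. Suppose that $S$ has finitely many singular points, and has a smooth point lying on no line of $S$. If a form $F$ of degree $\gamma\le\kappa p$ does not vanish on $S$, then $\sum_{x\in S(\F_p)}F(x)F'(x)\ne0$ for some form $F'$ of degree $p-1-\gamma$.
\end{lemma}
\begin{proof}
Suppose not. Summing $FF'(1-Q^{p-1})(1-G^{p-1})$ over $\F_p^5$ shows that the sum in question is the coefficient of $(x_0\cdots x_4)^{p-1}$ in $FF'(QG)^{p-1}$. Hence $F$ lies in the ideal
\[I=\{P\in K[x_0,\dots,x_4]\mid P\,(QG)^{p-1}\in(x_0^p,\dots,x_4^p)\}.\]
This ideal contains $Q$ and $G$. It does not depend on the linear coordinates over $K$, or on the basis of the pencil $\langle Q,G\rangle$. It is stable under every derivation that kills $Q$ and $G$.

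In general coordinates, $K[x]/(Q,G)$ is a domain, free of rank $4$ over $K[x_0,x_1,x_2]$. The norm of $F$ is then a nonzero form $P(x_0,x_1,x_2)\in I$ of degree $4\gamma<p$. Put $j=\partial(Q,G)/\partial(x_3,x_4)$ and $D_i=\partial(Q,G,\cdot)/\partial(x_3,x_4,x_i)$ for $i\le2$. For $P'\in K[x_0,x_1,x_2]$ we have
\[j^{s+2}\partial_iP'=jD_i(j^sP')-s(D_ij)j^sP'.\]
Differentiating $P$ down to a nonzero constant therefore gives $j^{8\gamma}\in I$. Let $J$ be the ideal generated by $Q$, $G$ and the $2\times2$ minors of their Jacobian matrix. The forms $j$ from ten general coordinate systems span the space of these minors. So $J^{80\gamma}\subset I$.

Now move a smooth point lying on no line of $S$ to $(1,0,0,0,0)$. The pencil has a basis $Q_1=x_0x_3+q_1$, $Q_2=x_0x_4+q_2$, with $q_1,q_2$ free of $x_0$. Modulo $(x_3,x_4)$, the forms $q_1,q_2$ have no common zero, so we may take them to be $x_1^2$ and $x_2^2$ there. Let $T(x_3,x_4)$ have degree $p-1$. The coefficient of $(x_0\cdots x_4)^{p-1}$ in $T(Q_1Q_2)^{p-1}$ is then $\binom{p-1}{(p-1)/2}^2$ times the coefficient of $(x_3x_4)^{(p-1)/2}$ in $T$. So $I$ contains no nonzero form in $x_3,x_4$ of degree at most $\frac{p-1}2$.

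However, $S$ has $O(1)$ singular points, so a product of $O(1)$ nonzero linear forms in $x_3,x_4$ vanishes on all of them. By the effective Nullstellensatz, a bounded power of this product lies in $J$. Hence $I$ contains a nonzero form in $x_3,x_4$ of degree $O(\gamma)$. For small $\kappa$ this is a contradiction.
\end{proof}

\section{The linear bound for prime $q$}

\begin{thm}\label{main2}
There is an absolute constant $c>0$ such that, for every odd prime $p$, the quadrangle $Q(4,p)$ has no $m$-ovoid with $2\le m\le cp$.
\end{thm}
\begin{proof}
Fix a small constant $\zeta>0$, and then take $c$ small in terms of $\zeta$. Suppose that $\cM$ is an $m$-ovoid with $2\le m\le cp$. In particular $p\ge2/c$ is large. Take $E_1,\dots,E_k$, $n$, $g$ and $Y$ from Lemma \ref{peel}. By Lemma \ref{ball}, $\cM$ is $\mathrm{CB}(p-1)$, so $Y$ is $\mathrm{CB}(p-1-k)$. Every line of $X$ contains at most $m$ points of $Y$.

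\medskip
\textbf{Step 1.} $Y$ lies on a surface $V(G)$ with $\deg G=O(n)$.

Put $j=\lfloor p/20\rfloor$. Since $\dim A_j>|Y|$, some nonzero forms in $A_j$ vanish on $Y$. Let $G$ be their greatest common divisor, of degree $d$. Its divisor is rational, and
\[2np^2\ge h_Y(j)\ge\dim A_j-\dim A_{j-d}\ge dj^2/3.\]
So $d=O(n)$. The set $Y'=Y\setminus V(G)$ is $\mathrm{CB}(p-O(m))$, and two coprime forms of degree $j-d$ vanish on it. If $Y'\neq\emptyset$, Lemma \ref{cb}(1),(2) give a subcurve of degree $\delta$ with at least $(0.8p-O(m))\delta$ points of $Y'$. By Lemma \ref{points} and the bound for lines, it has at most $(0.6p+1)\delta$ such points. Hence $Y'=\emptyset$.

\medskip
Let $S_i=V(G_i)$ be the components of $V(G)$, and put $d_i=\deg G_i$ and $R_i=R_{G_i}$. Let $Y_i$ be the set of points of $Y\cap S_i$ that lie on no other component and have $R_i\neq0$. These are smooth points of $S_i$. If $Y_i\ne\emptyset$, then $S_i$ is rational, since otherwise its rational points lie on a conjugate component. For rational $S_i$ we take $G_i$ over $\F_p$.

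\medskip
\textbf{Step 2.} All but $O(mnp)$ points of $Y$ lie in $\bigcup Y_i$.

Consider the pairwise intersections of components, their singular loci, and the sets $S_i\cap V(R_i)$ with $R_i\not\equiv0$ on $S_i$. These lie on curves of total degree $O(n^2)$, which have $O(n^2p)$ rational points. It remains to consider the smooth points of a rational $S_i$ on which $R_i$ vanishes.

Put $v=\nabla G_i$ and $D=\partial_v$. Then $DQ=d_iG_i$ and $DG_i=2R_i$, so $D$ acts on the function field of the cone over $S_i$. We have $Dx=v$, and $Dv=\nabla R_i\in\langle x,v\rangle$ because $R_i\in(Q,G_i)$. By Lemma \ref{flow}, the line $\langle x,v\rangle$ lies in $S_i$ for every smooth point $x$. It is the only line of $X$ in the tangent plane at $x$, and it contains at most $d_i$ singular points of $S_i$. So these lines partition the smooth rational points into classes of size at least $p/2$. Each class has at most $m$ points of $Y$. This gives $O(md_ip)$ points of $Y$ on $S_i$, as required.

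\medskip
\textbf{Step 3.} If $Y_i\ne\emptyset$, then $d_i=2$ and $|Y_i|\ge(1-6\zeta)p^2$.

Let $L_i$ be the product of $R_i$, the other $G_j$, and the linear forms defining $E_1,\dots,E_k$. It has degree $O(m)$, and $Y_i=\cM\setminus V(L_i)$. By Lemma \ref{ball},
\begin{equation}\label{rel}
\sum_{x\in Y_i}L_i(x)F(x)=0\qquad\text{for all }F\in A_t,\quad t=p-1-\deg L_i .
\end{equation}
Put $j=\lfloor(\frac12-\zeta)p\rfloor$. Suppose that $F\in A_j$ vanishes on $Y_i$ but not on $S_i$. By Lemma \ref{cb}(1),(3), a subcurve of $V(G_i,F)$ of degree $\delta$ has at least $((\frac12+\zeta)p-O(m))\delta$ points of $Y_i$. On each component meeting $Y_i$ we have $R_i\not\equiv0$. So by Lemma \ref{points} and the bound for lines, the subcurve has at most $\frac12(p+d_i)\delta$ such points. This is a contradiction.

Therefore $h_{Y_i}(j)=\dim A_j-\dim A_{j-d_i}\ge d_i(j-d_i)^2$. As $t\ge2j$, (\ref{orth}) gives
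\[|Y_i|\ge(\tfrac12-3\zeta)\,d_ip^2.\]
Lemma \ref{high} now excludes $d_i\ge3$. If $d_i=1$, then $S_i$ is elliptic, since other hyperplanes contain at most $m(p+1)$ points of $\cM$. It is then one of $E_1,\dots,E_k$, which is impossible because these miss $Y$. So $d_i=2$.

\medskip
Let $s$ be the number of nonempty $Y_i$, and from now on consider only these $i$. We have $|S_i(\F_p)|=p^2+O(p^{3/2})$. So $Y_i$ omits at most $7\zeta p^2$ rational points of $S_i$, and Step 2 gives
\begin{equation}\label{s}
n/2\le s=O(n).
\end{equation}

\textbf{Step 4.} Each $S_i$ is a projected Veronese surface.

We first find a point of $Y_i$ on no line of $S_i$. A point with $R_i\ne0$ lies on at most two lines of $S_i$. A rational line of $S_i$ meeting $Y_i$ has at least $p-1$ rational points with $R_i\neq 0$. So there are $O(p)$ such lines, and they cover $O(mp)$ points of $Y_i$. A point of $Y_i$ on a non-rational line of $S_i$ also lies on the conjugate line. Then $G_i$ is a multiple of $Q$ on the tangent plane, which is a closed condition of bounded degree. It does not hold on all of $S_i$, because a doubly ruled surface is a plane or a quadric. So it holds at $O(p)$ rational points, and the required point exists.

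By counting dimensions, some form $F_0$ of degree $O(\sqrt\zeta\,p)$ vanishes on $S_i(\F_p)\setminus Y_i$ but not on $S_i$. If $S_i$ had finitely many singular points, then by (\ref{rel}) the form $L_iF_0$ would contradict Lemma \ref{fedder}. So $S_i$ is not normal, and it has $\omega_{S_i}=\cO(-1)$.

By Reid \cite[Theorem 1.1]{Reid}, in any characteristic the polarized normalization of such a surface is $(\mathbb P^2,\cO(1))$, $(\mathbb P^2,\cO(2))$, a rational normal scroll, or a cone over a rational normal curve. As $S_i$ is not covered by lines, it is $(\mathbb P^2,\cO(2))$. Forms of $\mathbb P^2$ over a finite field are trivial. So the normalization is a map $\psi_i:\mathbb P^2\to S_i$ given by five independent quadratic forms over $\F_p$.

\medskip
\textbf{Step 5.} The final count.

The hyperplanes that pull back under $\psi_i$ to singular conics form a cubic hypersurface $S_i^*$ in the dual space. It is irreducible, because a linear system of singular conics has dimension at most two. Its Gauss map sends a line pair with vertex $z$ to $\psi_i(z)$, so $S_i^*$ determines $S_i$. Hence distinct $S_i^*$ share $O(p^2)$ rational points. If $\mu(H)$ is the number of $S_i^*$ containing the rational hyperplane $H$, then
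\[\sum_H\mu(H)^2=O(sp^3+s^2p^2)=O(sp^3).\]

The set $Y_i$ lifts to all but $7\zeta p^2$ points of $\PG(2,p)$. So at least $p^2/2$ lines of $\PG(2,p)$ contain at least $p/2$ lifted points each. The image of such a line is not a line, so it is a conic $\pi\cap X$ for a plane $\pi$. This conic meets $Y$, so it meets each $E_j$ in at most two points. Thus $g(\pi)\ge p/2-2k$. At most two tangent hyperplanes contain $\pi$, and each has $a\le k$. By (\ref{pencil}), applied to $g$,
\[\sum_{E\supset\pi\cap X}a(E)\ge p/2-4k-2n\ge p/4 .\]
The hyperplane of each such $E$ lies in $S_i^*$, and it arises from at most two lines of $\PG(2,p)$. Put $a^+=\max(a,0)$, so that $(a^+)^2\le W$. Then $\sum_E\mu(E)a^+(E)\ge sp^3/16$. The Cauchy--Schwarz inequality and Lemma \ref{peel} give
\[(sp^3/16)^2\le49mnp^2\cdot O(sp^3).\]
So $s=O(mn/p)=O(cn)$. For small $c$ this contradicts (\ref{s}), and the proof is complete.
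\end{proof}

\section{Concluding remarks}
We have added four values to the spectrum of $Q(4,q)$ for each odd square $q\ge25$. For $q=9$, Theorem \ref{main1} gives a computer-free construction of a $3$-ovoid. The $\frac{q-\sqrt q}2$-ovoid misses an elliptic section entirely, so Ball's congruence cannot be strengthened to one modulo $q$, as was conjectured in \cite{FMX}.

For a prime $p\geq5$, Theorem \ref{main2} and \cite{BLP,FMX,FT} place the least $m>1$ in the spectrum between $cp$ and $\frac{p-1}2$. This falls short of determining the spectrum. The natural guess is that for primes it is exactly $\{0,1,\frac{p-1}2,\frac{p+1}2,\frac{p+3}2,p,p+1\}$, and we have not been able to prove this. Our constant $c$ is small and has not been computed, because the argument needs $\cM$ to lie on many hypersurfaces of degree well below $p$. The case $(p,m)=(7,2)$ is not decided by Theorem \ref{two}, and we have no new result when $q$ is neither a prime nor a square.

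\end{document}
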